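\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\go}{\mathrm{g}}
\newcommand{\ba}{\mathrm{b}}
\newcommand{\chib}{\underline{\chi}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
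\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\title{Existence of a piece of null infinity for the Einstein-Euler system with large asymptotically flat data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Einstein-Euler system with asymptotically flat data of arbitrary size in which the fluid extends to spatial infinity. We prove that the solution is global outside a light cone and contains a piece of future null infinity. No symmetry is assumed, and the initial metric may approach the Euclidean one at any rate $r^{-\delta}$, $\delta>0$. For dust, polytropes and ideal gases, with any adiabatic exponent, we only require that the velocity and the sound speed tend to zero, and that the entropy converges, at some polynomial rate. For the law $p=K\rho$, we treat the tails $\rho\sim r^{-q}$ with $2<q<1+1/K$. An example shows that the conclusion can fail if the velocity has no limit at infinity, even when it is small and the density decays rapidly. The proof views a renormalized curvature tensor as a family of Maxwell fields. Their weighted energies satisfy a triangular system of inequalities, which loses no derivative on the density.
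\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the long time behavior, in the far region, of self-gravitating perfect fluids of infinite extent. They are governed by the Einstein-Euler (EE) system
\begin{align}
\Ric(g)-\tfrac12\Scal(g)\,g&=(\rho+p)\,U\otimes U+p\,g,\label{EE1}\\
\dv\big((\rho+p)\,U\otimes U+p\,g\big)&=0,\label{EE2}
\end{align}
where
\begin{itemize}
\item $g$ is a Lorentzian metric in dimension $3+1$, the velocity $U$ is a future directed unit timelike vector field, $\rho>0$ is the energy density and $p$ is the pressure.
\item The equation of state is one of the following.
\begin{itemize}
\item[(a)] Dust: $p=0$.
\item[(b)] Polytrope: $p=K\rho^\gamma$, with $K>0$ and $\gamma>1$.
\item[(c)] Ideal gas: $p=e^S\mathsf n^\gamma$ and $\rho=\mathsf n+\frac{p}{\gamma-1}$, with $\gamma>1$. Here $S$ is the entropy and the particle density $\mathsf n$ satisfies $\dv(\mathsf nU)=0$.
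\item[(d)] Linear law: $p=K\rho$, with $0<K<1$.
\end{itemize}
\end{itemize}
Gravitational radiation and black holes are defined in terms of future null infinity. A basic question is therefore whether the development of asymptotically flat data contains at least a piece of it, whatever happens in the interior.

\subsection{Exterior results for the Einstein equations}

In vacuum, the answer is known. The boost theorem of Christodoulou-\'O Murchadha \cite{COM} gives existence in regions of the form $t<cr$, $c<1$, near spatial infinity. Null infinity was reached by Christodoulou-Klainerman \cite{CK} for small data, and by Klainerman-Nicol\`o \cite{KN} outside a light cone for large data (see also \cite{Hintz}). Chru\'sciel \cite{Chr} obtained complete outgoing cones under weaker decay, by gluing the end to small data and applying the stability theorem of Bieri \cite{Bieri}. Every rate $r^{-\delta}$ is allowed in the works of Shen \cite{Shen1} and Luk-Oh-Warnick \cite{LOW}, and the borderline rate is treated in \cite{Shen2,Shen3}.

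Matter without compact support has been handled for several dispersive models. There are exterior results for Yang-Mills fields \cite{MY,Ghanem}, and global small data results for Klein-Gordon \cite{IP} and Vlasov \cite{BFJST,Wang} fields.

\subsection{Previous works on self-gravitating fluids}

For a fluid, small data need not lead to a global solution. Pressure produces shocks \cite{Shocks}. If dust is at rest on a time symmetric slice, then every flow line has finite length by the Raychaudhuri equation, however small the density. Thus there is no general stability theorem to which the exterior problem could be reduced.

A second difficulty is that the Euler equations degenerate as $\rho\to0$. Local solutions exist where $\rho>0$ \cite{CB58}, but this does not even provide a time of existence which is uniform at infinity (see Section 2.5 of \cite{RendallLR}). Using the variable of Makino \cite{Makino}, Rendall \cite{Rendall} and Brauer-Karp \cite{BK} constructed solutions with vanishing density. The result of \cite{BK} allows asymptotically flat polytropes of infinite extent, for $1<\gamma<3$, on a finite time interval.

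Long time results are available in other settings, such as expanding cosmologies \cite{BFW}, expanding bodies in Minkowski space \cite{DHL}, or special spherically symmetric solutions \cite{GHJ}. To our knowledge, neither the existence of null infinity nor the boost theorem was known for general asymptotically flat data with a fluid filling the end.

\subsection{Statement of the main result}

Only the end of the initial slice matters. An initial data set will then be a smooth solution $(g_0,k,\rho,S,U)$ of the constraint equations on $\Sigma=\{x\in\R^3 \,/\, r=|x|\geq1\}$, with $\rho>0$. We denote by $U^i$ the Cartesian components of the projection of $U$ on $\Sigma$, and we set $\theta=x/r$. We write $\psi=O_j(r^{-a})$ if $|\partial^\alpha\psi|\leq Cr^{-a-|\alpha|}$ for $|\alpha|\leq j$.

The state of the fluid is $\Phi=(w,S,U)$, where $S=0$ except for the ideal gas and
\[
\text{(a) } w=0,\qquad \text{(b) } w=\sqrt{p/\rho},\qquad \text{(c) } w=p^{\frac{\gamma-1}{2\gamma}},\qquad \text{(d) } w=\log\rho .
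\]
In cases (b) and (c), $w$ is comparable to the sound speed at low density and bounded entropy. The Euler equations form a closed system \eqref{euler} for $\Phi$, whose coefficients remain smooth at $w=0$. Our hypothesis is that the fluid approaches a self-similar flow of Minkowski space.

\begin{Def}\label{profile}
A \emph{regular profile} is a solution of \eqref{euler} in the region $0\leq t<r$ of Minkowski space which has the form
\[
\bar\Phi=\Phi_*(t/r,\theta)-(q\log r,0,0),
\]
with $q=0$ in cases (a)--(c). We require $\Phi_*$ to be smooth on the closed set $[0,1]\times\Sp$, and its sound speed to be less than $1$ there.
\end{Def}

\begin{Th}\label{theorem}
Let $\delta>0$, let $\bar\Phi$ be a regular profile and consider an initial data set such that
\begin{equation}\label{hyp}
(g_0)_{ij}-\delta_{ij}=O_5(r^{-\delta}),\qquad k_{ij}=O_4(r^{-1-\delta}),\qquad (w,S,U^i)-(\bar w,\bar S,\bar U^i)|_{t=0}=O_4(r^{-\delta}).
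\end{equation}
Let $0<\nu<\beta<\min(\delta,\frac12)$. Then there exist $r_0\geq1$ and a smooth solution of the EE system on
\[
\D=\{(u,s,\theta)\in\R^2\times\Sp\ /\ u\leq-r_0,\ s\geq|u|\},
\]
which induces the data on $\{s=|u|=r\}$ and for which $\{u<-r_0\}$ is a globally hyperbolic future development of $\{r>r_0\}$. It has the following properties.
\begin{itemize}
\item Completeness of the outgoing cones: $\partial_s=-\nabla u$ is null and geodesic, so that $s\in[|u|,+\infty)$ is an affine parameter. The metric $g_{u,s}$ induced on the spheres satisfies $|s^{-2}g_{u,s}-d\theta^2|\lesssim|u|^{-\beta}$.
\item Null infinity: in the coordinates $(u,\Omega=1/s,\theta)$, $\Omega^2g$ extends continuously, as a Lorentzian metric, to $\mathcal I^+=\{u\leq-r_0,\ \Omega=0\}$. This boundary is a null hypersurface.
\item Decay of the curvature: in the parallel null frame of Subsection \ref{gauge},
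\[
|R_{3A3B}|\lesssim\frac{1}{s\,|u|^{1+\beta}},\qquad |R_{abcd}|\lesssim\frac{1}{s^{1+\nu}|u|^{1+\beta-\nu}}\quad\text{for the other components},
\]
and $sR_{3A3B}$ converges to a continuous radiation field on $\mathcal I^+$.
\item Behavior of the fluid: in the same frame, $|\Phi-\bar\Phi|\lesssim|u|^{-\beta}$, where $\bar\Phi$ is evaluated at $(t,r)=(u+s,s)$. The flow line issued from any $x$ with $|x|\geq r_0$ reaches the cone $u=-r_0$. Along it, $s/|x|$ and $\rho/\rho(x)$ stay between two positive constants independent of $x$.
\end{itemize}
\end{Th}

\begin{Rq}
There is no smallness assumption, either on the data or on the profile. By geometric uniqueness \cite{CBG}, the region $\{u<-r_0\}$ embeds in the maximal globally hyperbolic development of any data having $\Sigma$ as an end.
\end{Rq}

\begin{Rq}
The Hamiltonian constraint and \eqref{hyp} only force $\rho=O_3(r^{-2-\delta})$, so the total mass may be infinite. If $\rho\lesssim r^{-a}$ initially, for any $a$, the last point gives $\rho\lesssim s^{-a}$ in $\D$.
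\end{Rq}

The main application concerns fluids which are at rest at infinity.

\begin{Cor}\label{cor}
Consider an initial data set such that, for some $\delta>0$,
\[
(g_0)_{ij}-\delta_{ij}=O_5(r^{-\delta}),\qquad k_{ij}=O_4(r^{-1-\delta}),\qquad U^i=O_4(r^{-\delta}).
\]
The conclusions of Theorem \ref{theorem} hold
\begin{itemize}
\item for dust, with no further assumption;
\item for polytropes and ideal gases with any $\gamma>1$, if $w$ and $S-S_\infty(\theta)$ are $O_4(r^{-\delta})$ for some smooth function $S_\infty$;
\item for the linear law, if $\log(r^q\rho/a)=O_4(r^{-\delta})$ for some $a>0$ and $2<q<1+\frac1K$.
\end{itemize}
\end{Cor}
\begin{proof}
In the first two cases, $(0,S_\infty(\theta),\partial_t)$ is a regular profile, with $S_\infty=0$ for (a) and (b). In the third one, use Lemma \ref{ode}.
\end{proof}

Spherically symmetric examples are given by $k=0$, $U^i=0$ and the metric \eqref{sphdata}. Data without symmetry are constructed in \cite{BK2}. The next result shows that asymptotic flatness alone is not enough.

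\begin{Pro}\label{counter}
There exist smooth, complete, spherically symmetric dust data on $\R^3$ with the following properties.
\begin{itemize}
\item For all $j$, $g_0-dx^2=O_j(r^{-1})$, $k=O_j(r^{-2})$ and $U^i=O_j(1)$. The density is positive and decays faster than any power of $r$, and $\sup|U^i|$ is as small as we wish.
\item In the maximal development, the area radius is bounded along every outgoing radial light ray issued from $\{r\geq1\}$.
\end{itemize}
\end{Pro}

\begin{Rq}
For the linear law, the bound $q<1+\frac1K$ is exactly the condition under which a tail at rest generates a regular profile. For larger $q$, the self-similar flow reaches the speed of light on the cone. We do not treat that regime, nor the borderline rate $\delta=0$.
\end{Rq}

\subsection{Main ingredients of the proof}

\subsubsection{Dealing with slow decay}

We use the outgoing null geodesic gauge of Newman-Unti \cite{NU}, with a frame parallel along the generators. As in the vacuum proof \cite{LOW}, the frame does not converge to its Minkowskian value as $s\to+\infty$, but the discrepancy decays in $|u|$. We work with the variables
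\[
\tau=\log(s/|u|),\qquad y=\log|u|,\qquad z=e^{-\tau/2}.
\]
They turn $\D$ into $\R_+\times[\log r_0,+\infty)\times\Sp$, with null infinity at $\tau=+\infty$. This is a version of Friedrich's cylinder at spatial infinity \cite{Friedrich2} and of the Fuchsian approach of \cite{BOO}.

Since flow lines and sound waves are slower than light, they cross the outgoing cones transversally. To leading order, all the fluid variables are then transported by $\partial_\tau-\partial_y$. Consequently, a weight $e^{\beta y}$ on the data produces a damping $e^{-\beta\tau}$, and the density retains its initial decay. Bigorgne \cite{Bigorgne} used the corresponding property of massive particles outside a light cone, together with a triangular hierarchy of weighted energies, to treat slowly decaying fields for the Vlasov-Maxwell system. Both mechanisms have counterparts in Section \ref{seccurv}.

\subsubsection{The loss of a derivative on the density}

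The Bianchi equations contain $\nabla\rho$. When the sound speed degenerates, we control $\rho$ only through the continuity equation, which makes it as regular as the curvature and no more. Friedrich \cite{Friedrich} and Choquet-Bruhat and York \cite{CBY} avoided this loss by propagating the curvature in the rest frame of the fluid. This corresponds to contracting the Bel-Robinson tensor three times with $U$. All the null components then have the same weight, and the resulting decay is too weak for our transport estimates along the cones.

We use $U$ only once. With $h=g+U\otimes U$, let
\begin{equation}\label{defF}
F_{abcd}=R_{abcd}-\frac{\rho-p}{2}\,(h_{ac}h_{bd}-h_{ad}h_{bc}).
\end{equation}
For each pair $cd$, the $2$-form $F_{\cdot\cdot cd}$ satisfies Maxwell equations, and all the derivatives of $\rho$ transversal to $U$ drop out of the energy identity with multiplier $U$. We are then free to weight these Maxwell fields according to the pair $cd$.

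\subsubsection{A hierarchy in the Bianchi equations}

We sort the pairs $cd$ into three families. For two of them, the weight that we need is too strong for a general Maxwell field, because it makes the radiative component grow. However, the symmetries of $F$ express this component in terms of $\rho$ and of the non-radiative components of the preceding family. The only connection terms which are not small couple the families in the same order. The system is therefore triangular, and the three energies decay. The connection and the frame are then recovered from ordinary differential equations.

\subsection{Structure of the paper}

Section \ref{secprel} introduces the gauge and the unknowns. An energy inequality for a class of symmetric systems is proved in Section \ref{secenergy}, and we check in Section \ref{secnull} that our equations belong to this class. Section \ref{secboot} reduces global existence to an a priori estimate, which is established in Sections \ref{seccurv} and \ref{secrest}. The asymptotic properties are derived in Section \ref{secasy}. Section \ref{seclast} contains the construction of the profiles for the linear law and the proof of Proposition \ref{counter}.

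\section{Preliminaries}\label{secprel}

\subsection{Basic notations}

The indices $a,\dots,e$ refer to a null frame and range over $\{1,2,3,4\}$. Capital indices range over $\{1,2\}$. Repeated indices are summed, and vectors are identified with covectors through $g$. Our convention is $[\nabla_a,\nabla_b]X_c=R_{abcd}X^d$. The constants in $\lesssim$ may depend on the equation of state, the profile, $\delta$, $\beta$, $\nu$ and the constants in \eqref{hyp}. They never depend on the parameters $r_0$, $T$, $Y$ and $\epsilon$ used below.

\subsection{The Euler equations}

In each of the four cases, the equations of motion are equivalent to
\begin{equation}\label{euler}
\mu\,U(w)+\lambda\,h^a{}_b\nabla_aU^b=0,\qquad U(S)=0,\qquad (g_{bc}+2U_bU_c)\nabla_UU^c+\lambda\,h_b{}^a\nabla_aw=0,
\end{equation}
and they imply
\begin{equation}\label{cont}
U(\rho)+(1+\pi)\rho\,\dv U=0,\qquad \pi:=p/\rho .
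\end{equation}
The coefficients are given by the following table, in which $E=e^{S/\gamma}$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc}
&\lambda&\mu&\pi\\\hline
\text{(a)}&0&1&0\\
\text{(b)}&\frac{2\gamma w}{(\gamma-1)(1+w^2)}&\frac{4\gamma}{(\gamma-1)^2(1+w^2)^2}&w^2\\
\text{(c)}&\frac{2\gamma Ew}{\gamma-1+\gamma Ew^2}&\frac{4\gamma E}{(\gamma-1)(\gamma-1+\gamma Ew^2)}&\frac{(\gamma-1)Ew^2}{\gamma-1+Ew^2}\\
\text{(d)}&\frac{K}{1+K}&\frac{K}{(1+K)^2}&K
\end{array}
\]
They are smooth functions of $(w,S)$, and are constant in case (d). The squared sound speed is $\lambda^2/\mu$.

We write \eqref{euler} as $\A^a(\Phi)\nabla_a\Phi=0$. As in \cite{Rendall,BK}, the matrices $\A^a$ are symmetric. The quadratic form of $\xi_a\A^a$ is
\[
\xi(U)\big(\mu\dot w^2+\dot S^2+h(\dot U,\dot U)+g(U,\dot U)^2\big)+2\lambda\dot w\,h(\xi,\dot U).
\]
If $\xi$ is causal and $\xi(U)>0$, then $h(\xi,\xi)\leq\xi(U)^2$. This form is then positive definite as long as $\lambda^2<\mu$.

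We will use the classical local existence theorem (see \cite{CB58} and Chapter IX of \cite{CBbook}) in the following form.

\begin{Pro}\label{local}
Consider smooth data satisfying the constraints on a compact $3$-manifold with boundary $\Sigma'$, with $\rho>0$ and sound speed less than $1$. There exist smooth fields $(g,\rho,\Phi)$ on an open $4$-manifold containing $\Sigma'$, which induce these data and solve the EE system on the closure of the domain of dependence of $\Sigma'$.
\end{Pro}

The boundary plays no role here. One extends the data smoothly and solves the equations reduced in wave coordinates. The gauge condition satisfies a homogeneous wave equation, so it holds in the domain of dependence of $\Sigma'$.

\subsection{A null foliation}\label{gauge}

Let $y_0=\log r_0\geq0$. With the variables $(\tau,y,z)$ of the introduction, we have
\[
s=e^{\tau+y},\qquad |u|=sz^2,\qquad s\partial_s=\partial_\tau,\qquad |u|\partial_u=\partial_\tau-\partial_y .
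\]
For $Y>y_0+1$ and $0\leq T\leq T_Y:=\frac13(Y-y_0-1)$, we define
\[
\Sigma_\tau=\{\tau\}\times[y_0,Y-3\tau]\times\Sp,\qquad \D_{T,Y}=\bigcup_{0\leq\tau\leq T}\Sigma_\tau .
\]
Let $n$ be the future unit normal to $\Sigma$, $\mathsf a=|dr|_{g_0}$, and $N$ the outward unit normal to the coordinate spheres in $\Sigma$. A smooth solution of the EE system on $\D_{T,Y}$ is called \emph{adapted} if it induces the data on $\Sigma_0$ and if $L=\partial_s$ is a null geodesic vector field equal to $\mathsf a(n+N)$ on $\Sigma_0$.

For such a solution, $L=-\nabla u$. Indeed, $g(L,\cdot)=-du$ on $\Sigma_0$, and $L(g(L,X))=g(L,\nabla_XL)=0$ whenever $[L,X]=0$.

Let $(\mathring e_1,\mathring e_2)$ be a local orthonormal frame of the round sphere. Let $\mathsf G$ be the positive endomorphism of $T\Sp$ representing the metric of a coordinate sphere of $\Sigma$. We set, on $\Sigma_0$,
\begin{equation}\label{frame0}
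e_A=\mathsf G^{-1/2}\mathring e_A,\qquad e_3=\frac{n-N}{2\mathsf a}=\frac{L}{2\mathsf a^2}-\frac{N}{\mathsf a},\qquad e_4=L,
\end{equation}
and we extend this frame by parallel transport along $L$. Its only nonzero products are $g(e_3,e_4)=-1$ and $g(e_A,e_B)=\delta_{AB}$. Since $e_3(u)=1$ and $e_A(u)=0$, we can write
\begin{equation}\label{frame}
se_4=\partial_\tau,\qquad se_A=\mathring e_A+m_A+\ell_A\partial_\tau,\qquad |u|e_3=\big(1-\tfrac{z^2}{2}+\ell_3\big)\partial_\tau-\partial_y+m_3,
\end{equation}
where $m_A$ and $m_3$ are tangent to $\Sp$. In Minkowski space, $u=t-r$, $s=r$ and $m=\ell=0$.

The map $\mathring e_A\mapsto e_A$ is linear. The frame components of a spacetime tensor are therefore globally defined tensor fields on $\Sp$, depending on $(\tau,y)$. We measure them with the round metric. We differentiate them with the round connection $D$, extended by $D_{\partial_\tau}=\partial_\tau$ and $D_{\partial_y}=\partial_y$, and we write $D_A=D_{\mathring e_A}$. The connection coefficients are defined by
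\[
(\nabla_a\xi)_c=D_{e_a}\xi_c+\Gamma_{acd}\,\xi^d .
\]
Thus $\Gamma_{acd}=-\Gamma_{adc}$ equals $g(e_c,\nabla_{e_a}e_d)$, minus $\langle\mathring e_c,D_{e_a}\mathring e_d\rangle$ when $c,d\in\{1,2\}$. We have $\Gamma_{4cd}=0$. In Minkowski space, the only nonzero coefficients are $\Gamma_{AB4}=\frac1s\delta_{AB}$ and $\Gamma_{AB3}=-\frac1{2s}\delta_{AB}$.

The \emph{signature} $\sg(I)$ of a list $I$ of lower indices is the number of $4$'s minus the number of $3$'s. The following rule will be used repeatedly.
\begin{equation}\label{rule}
\text{A term }\Gamma_{acd}\,\xi_J\text{ can occur in }(\nabla_a\xi)_I\text{ only if }\sg(I)=\sg(cd)+\sg(J).
\end{equation}

\subsection{The null decomposition of a $2$-form}

We write a $2$-form as $G=(G_\go,G_\ba)$, where the \emph{good} part is $G_\go=(G_{4A},G_{34},G_{12})$ and the \emph{bad} part is $G_\ba=(G_{3A})$. The purely bad forms are the forms $L\wedge\xi$ with $\xi=\xi_Ae_A$. Let
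\[
\mathcal T_{ab}[G,G']=\tfrac12\big(G_{ac}G'_b{}^c+G'_{ac}G_b{}^c\big)-\tfrac14g_{ab}G_{cd}G'^{cd}.
\]
We define symmetric matrices $\M^a$, for the product $\langle G,G'\rangle=\sum_{a<b}G_{ab}G'_{ab}$, by
\[
\langle\M^aG,G'\rangle=-\mathcal T^{ab}[G,G']U_b .
\]
If $P_a=(P_{abc})$ are four $2$-forms, the antisymmetry of $G'$ gives
\begin{equation}\label{maxid}
\langle\M^aP_a,G'\rangle=-\tfrac12P^a{}_{ac}\,G'_b{}^cU^b-\tfrac14G'^{ac}U^b\,(P_{abc}+P_{bca}+P_{cab}).
\end{equation}

\begin{Lem}\label{blocks}
Let $U$ be future directed and timelike, so that $U^3=-g(U,L)>0$.
\begin{enumerate}
\item $\M^3=\diag(\M^3_{\go\go},0)$ with $\M^3_{\go\go}>0$. Moreover $\M^4\geq0$, $\M^4_{\ba\ba}=U^3\,\mathrm{Id}$ and $\M^A_{\ba\ba}=0$.
\item If $\Gamma_A$ denotes the action of $\Gamma_{Acd}$ on $2$-forms, $(\M^A\Gamma_A)_{\ba\ba}$ is linear in the coefficients $\Gamma_{AB4}$ and does not involve the other ones. It equals $s^{-1}U^3\,\mathrm{Id}$ when $\Gamma_{AB4}=s^{-1}\delta_{AB}$.
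\end{enumerate}
\end{Lem}
\begin{proof}
The quadratic forms of $\M^3$ and $\M^4$ are $\mathcal T(e_4,U)$ and $\mathcal T(e_3,U)$. They are nonnegative by the dominant energy condition for Maxwell fields. We have $\mathcal T[L\wedge\xi,L\wedge\xi']=(\xi\cdot\xi')L\otimes L$, which gives all the $\ba\ba$ blocks. Since $\M^3\geq0$ and $\M^3_{\ba\ba}=0$, the off-diagonal blocks of $\M^3$ vanish. For small $c>0$, $U-c(e_3+e_4)$ is still future timelike, so that
\[
\mathcal T(e_4,U)\geq c\,(\mathcal T_{44}+\mathcal T_{43})=c\,\big(G_{4A}G_{4A}+\tfrac12G_{34}^2+\tfrac12G_{12}^2\big).
\]
This proves the first point.

By \eqref{rule}, only $\Gamma_{AB4}$ can send a bad form to a form with a nonzero good part. As $\M^A_{\ba\ba}=0$, the other coefficients do not contribute. If $s\Gamma_{AB4}=\delta_{AB}$, the corresponding part of $s\Gamma_A(L\wedge\xi)$ is
\[
P_A=e_A\wedge\xi+\xi_A\,L\wedge e_3 .
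\]
With $P_3=P_4=0$, we find $P^a{}_{ac}=\xi_c$, and the cyclic sum of $P$ is $\xi\wedge L\wedge e_3$. For $G'=L\wedge\xi'$, each of the two terms of \eqref{maxid} is then equal to $\frac12U^3\xi\cdot\xi'$.
\end{proof}

\subsection{The unknowns}\label{unknowns}

Let $\Theta=(\chi,\eta,\zeta,\chib,\omega,m,\ell)$, where $m$ and $\ell$ are defined in \eqref{frame} and
\begin{gather*}
\chi_{AB}=s\Gamma_{AB4}-\delta_{AB},\qquad \zeta_{Acd}=s\Gamma_{Acd}\ \ (\sg(cd)=0),\qquad \chib_{AB}=z\big(s\Gamma_{AB3}+\tfrac12\delta_{AB}\big),\\
\eta_B=s\Gamma_{3B4},\qquad \omega_{cd}=|u|\Gamma_{3cd}\ \ (\sg(cd)\leq0).
\end{gather*}
For $j\in\{-1,0,1\}$, let $F^{(j)}$ be the family of the $2$-forms $F_{\cdot\cdot cd}$ with $\sg(cd)=j$, where $F$ is given by \eqref{defF}. With $\zz=\diag(1,z)$ acting on $(G_\go,G_\ba)$, we set
\[
f^{(j)}=s^2z^{1-j}\,\zz F^{(j)},\qquad f=(f^{(-1)},f^{(0)},f^{(1)}).
\]
We identify $\bar\Phi$ and its Minkowskian derivative $\bar\nabla\bar\Phi$ with their components in the Minkowskian null frame, at the point $(t,r)=(u+s,s)$. Note that $t/r=1-z^2$ there. The fluid unknowns are
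\[
\varrho=s^2\rho,\qquad \phi=\Phi-\bar\Phi,\qquad \varpi=\Pi-\bar\Pi,\qquad\text{where}\quad \Pi=sz\nabla\Phi,\quad\bar\Pi=sz\bar\nabla\bar\Phi .
\]
Finally, $V=(\varrho,f,\Theta,\phi,\varpi)$.

\begin{Def}
A \emph{coefficient} is a smooth function of $(z,\theta,V)$, defined for $z\in[0,1]$, $\theta\in\Sp$ and $|V|$ small, with values in a tensor bundle over $\Sp$. We denote by $\Cc$ any coefficient, and by $\Kk$ any coefficient which vanishes when both $z=0$ and $V=0$.
\end{Def}

By Definition \ref{profile}, the quantities $U$, $\pi$, $\A^a$, $\M^a$, $\Pi$ and the derivatives $\partial_\tau\bar\Phi$, $\partial_y\bar\Phi$, $D_A\bar\Phi$ are coefficients. In case (d), $w$ is unbounded but it never appears undifferentiated. We also record that
\begin{equation}\label{sizes}
|u|\Gamma_{3cd}=\Kk,\qquad |u|\Gamma_{3B4}=z^2\eta_B,\qquad zs\Gamma_{Acd}=\Kk,\qquad s\Gamma_{Acd}=\Cc\ \text{ if }\sg(cd)\geq0 .
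\end{equation}
The tensor $F$ has the algebraic symmetries of a curvature tensor, and $s^2(R-F)=\Cc\varrho$. Exchanging the two pairs of indices if necessary, we obtain, for any list $I$ of four indices,
\begin{equation}\label{curvsizes}
s^2z^{\max(1-\sg(I),\,0)}\,R_I=\Cc f+\Cc\varrho ,
\end{equation}
and the same holds for $F_I$.

\section{Energy and pointwise estimates}\label{secenergy}

\subsection{The weighted norms}

We commute the equations with $\partial_y$ and with the Lie derivatives along the three rotation fields of $\Sp$. These operators are denoted by $Z$, and they commute with $\partial_\tau$, $\partial_y$ and $D$. For a tensor field $\psi$ on $\Sigma_\tau$, let
\[
\|\psi\|^2=\sum_{|I|\leq3}\int_{\Sigma_\tau}|Z^I\psi|^2e^{2\beta y}\,dy\,d\theta .
\]
This norm is equivalent to $\|e^{\beta y}\psi\|_{H^3(\Sigma_\tau)}$. The cylinders $\Sigma_\tau$ have length at least $1$, so the Sobolev and Moser inequalities hold on them with uniform constants. Since $e^{\beta y}\geq1$,
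\begin{equation}\label{sob}
|\psi|+|\partial_y\psi|+|D_A\psi|\lesssim e^{-\beta y}\|\psi\|,\qquad \|\psi\otimes\psi'\|\lesssim\|\psi\|\,\|\psi'\| .
\end{equation}

\begin{Lem}\label{moser}
If $\|V\|\leq\epsilon$, with $\epsilon$ small, then $\|\Cc\psi\|\lesssim\|\psi\|$ and, for $|I|\leq3$,
\[
\|\Kk\psi\|+\big\|e^{\beta y}\,[Z^I,\Kk^y\partial_y+\Kk^AD_A]\psi\big\|_{L^2(\Sigma_\tau)}\lesssim(z+\epsilon)\|\psi\| .
\]
\end{Lem}
\begin{proof}
Split a coefficient into its value at $V=0$ and a remainder. The first part is bounded together with its $Z$-derivatives, and these are all $O(z)$ for a coefficient $\Kk$. The remainder has $H^3$ norm $O(\epsilon)$ by Moser's inequality. The commutator is a sum of products of $i\geq1$ derivatives of $\Kk$ with at most $4-i$ derivatives of $\psi$. We conclude using $H^2\subset L^\infty$ and $H^1\subset L^4$.
\end{proof}

\subsection{An energy inequality}

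We consider unknowns $\psi=(\psi_1,\psi_0)$ made of two blocks of tensor fields, where the second block may be absent. Let $\Q=\diag(1,0)$.

\begin{Def}
An operator $\Pp=\partial_\tau-(\Q+\Kk^y)\partial_y-\Kk^AD_A$ is \emph{admissible} if there exists a symmetric positive definite coefficient $\Hh$ such that
\begin{itemize}
\item $\Hh$ is block diagonal when $z=0$ and $V=0$,
\item $\Hh\Kk^A$ and $\Hh(\Q+\Kk^y)$ are symmetric,
\item $0\leq\Hh(\Q+\Kk^y)\leq3\Hh$.
\end{itemize}
We then define the energy $\E[\psi]$, which is equivalent to $\|\psi\|$, by
\[
\E[\psi]^2=\sum_{|I|\leq3}\int_{\Sigma_\tau}\langle\Hh Z^I\psi,Z^I\psi\rangle\, e^{2\beta y}\,dy\,d\theta .
\]
\end{Def}

\begin{Pro}\label{energy}
Assume that $\|V\|\leq\epsilon$ and $|\partial_\tau V|\lesssim\epsilon$ on $\D_{T,Y}$. Let $\Pp$ be admissible, let $b_1$, $b_0$ be constants, and suppose that
\[
\Pp\psi+\diag(b_1,b_0)\psi=\Kk\psi+\mathcal S .
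\]
Set $b=\min(\beta+b_1,b_0)$, or $b=\beta+b_1$ if the second block is absent. Then
\[
\frac{d}{d\tau}\E[\psi]\leq-\big(b-C(z+\epsilon)\big)\E[\psi]+C\|\mathcal S\| .
\]
\end{Pro}
\begin{proof}
Let $\psi_I=Z^I\psi$ and $\mathbf B=\diag(b_1,b_0)$. The matrices $\Q$ and $\mathbf B$ commute with $Z^I$. By Lemma \ref{moser}, $\mathcal S_I:=\Pp\psi_I+\mathbf B\psi_I$ then satisfies
\[
\|e^{\beta y}\mathcal S_I\|_{L^2}\lesssim(z+\epsilon)\|\psi\|+\|\mathcal S\| .
\]
Let $\Hh^y=\Hh(\Q+\Kk^y)$. The quantities $\partial_\tau\Hh$, $\partial_y\Hh^y$ and $D_A(\Hh\Kk^A)$ are $O(z+\epsilon)$, so that
\begin{align*}
\partial_\tau\langle\Hh\psi_I,\psi_I\rangle={}&\partial_y\langle\Hh^y\psi_I,\psi_I\rangle+D_A\langle\Hh\Kk^A\psi_I,\psi_I\rangle-2\langle\Hh\mathbf B\psi_I,\psi_I\rangle\\
&+2\langle\Hh\mathcal S_I,\psi_I\rangle+O(z+\epsilon)|\psi_I|^2 .
\end{align*}
We multiply by $e^{2\beta y}$ and integrate over $\Sigma_\tau$. The boundary $y=y_0$ contributes the quadratic form of $-\Hh^y$, and the moving boundary $y=Y-3\tau$ contributes that of $\Hh^y-3\Hh$. Both are nonpositive. Differentiating the weight gives $-2\beta\langle\Hh^y\psi_I,\psi_I\rangle$. Since $\Hh$ is block diagonal up to $O(z+\epsilon)$,
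\[
\langle(\beta\Hh^y+\Hh\mathbf B)\psi_I,\psi_I\rangle\geq\big(b-C(z+\epsilon)\big)\langle\Hh\psi_I,\psi_I\rangle .
\]
The result follows by summing over $I$.
\end{proof}

As $\int_0^{+\infty}z\,d\tau=2$, the term $Cz$ only costs a constant factor in Gr\"onwall's inequality. This is why the profile does not have to be small.

\section{Null properties of the equations}\label{secnull}

In this section, we consider an adapted solution with $|V|$ small. The letter $\Pp$ denotes admissible operators, which may change from one equation to another.

\subsection{The equations of the fluid}

\begin{Lem}\label{lemfluid}
We have, the second block being absent in each case,
\begin{align}
\Pp\varrho&=\Kk\varrho,\label{eqrho}\\
\Pp\phi&=\Kk\phi+\Cc\Theta,\label{eqphi}\\
\Pp\varpi+\tfrac12\varpi&=\Kk\varpi+\Cc\Theta+\Cc\phi+\Cc f+\Cc\varrho .\label{eqpi}
\end{align}
\end{Lem}
\begin{proof}
By \eqref{frame},
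\[
|u|\A^aD_{e_a}=\Hh\partial_\tau-\A^3\partial_y+\Kk^AD_A,\qquad \Hh=\big(1-\tfrac{z^2}2+\ell_3\big)\A^3+z^2(\A^4+\ell_A\A^A),
\]
with symmetric $\Kk^A$. The matrices $\A^3$ and $\A^4$ correspond to the null covectors $-g(e_4,\cdot)$ and $-g(e_3,\cdot)$, so they are positive definite. For $V=0$, both $\Hh$ and $3\Hh-\A^3$ are at least $\frac12\A^3$. Since $\Hh=\A^3+\Kk$, the operator $\Hh^{-1}|u|\A^aD_{e_a}$ is admissible. The same is true with $U^a$ in place of $\A^a$.

Equation \eqref{eqrho} follows from \eqref{cont}, because
\begin{equation}\label{flow}
|u|\,U(\log s)=U^3\big(\ell_3-\tfrac{z^2}2\big)+z^2(U^4+\ell_AU^A)=\Kk,\qquad |u|\dv U=z\,\Cc .
\end{equation}

The Euler equations, multiplied by $|u|$, read
\[
\A^3\big(D_{|u|e_3}+|u|\Gamma_3\big)\Phi+z^2\A^4\partial_\tau\Phi+z\A^A\big(zD_{se_A}+zs\Gamma_A\big)\Phi=0 .
\]
Substituting $\Phi=\bar\Phi+\phi$, we see that $\Pp\phi$ is a smooth function of $(z,\theta,\Theta,\phi)$. This function vanishes for $(\Theta,\phi)=0$, as $\bar\Phi$ is a solution in Minkowski space. It also vanishes for $(\Theta,z)=0$, because $(\partial_\tau-\partial_y)\bar\Phi=z^2\Cc$. It is therefore of the form $\Cc\Theta+z\Cc\phi$, which gives \eqref{eqphi}.

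Differentiating \eqref{euler} covariantly, we get $\A^a\nabla_a\nabla_e\Phi=\Cc(\nabla\Phi,\nabla\Phi)+\Cc R$. We multiply by $|u|sz=s^2z^3$. Using $|u|e_3(\log(sz))=-\frac12+\Kk$, \eqref{sizes} and \eqref{curvsizes}, we obtain
\[
\Pp\Pi+\tfrac12\Pi=\Kk\Pi+z\,\Cc(\Pi,\Pi)+\Cc f+\Cc\varrho .
\]
Now $\bar\Pi$ is the product of $z$ by a smooth function of $(z,\theta)$. Hence $\Pp\varpi+\frac12\varpi$ is a smooth function of $(z,\theta,V)$, which vanishes when $z$ and all the unknowns other than $\varpi$ vanish. It also vanishes for $V=0$, by the same computation in Minkowski space. This proves \eqref{eqpi}.
\end{proof}

\subsection{The equations of the curvature}

We first check that no derivative of the density appears.

\begin{Lem}\label{lembianchi}
With $\M^a$ acting on the first pair of indices, we have
\begin{equation}\label{bianchi}
\M^a(\nabla_aF)_{\cdot\cdot cd}=\rho\,\Cc\,\nabla\Phi .
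\end{equation}
\end{Lem}
\begin{proof}
Let $\kappa=\frac12(\rho-p)$ and $\kappa'=\frac12(\rho+3p)$, so that \eqref{EE1} reads $\Ric=\kappa h+\kappa'U\otimes U$. We write $\equiv$ for equality modulo terms $\rho\,\Cc\nabla\Phi$. By \eqref{cont}, $U(\kappa)\equiv0$, and then $h_c{}^a\nabla_a\kappa\equiv\nabla_c\kappa$. The contracted Bianchi identity gives
\[
\nabla^aR_{abcd}=\nabla_c\Ric_{bd}-\nabla_d\Ric_{bc}\equiv h_{bd}\nabla_c\kappa-h_{bc}\nabla_d\kappa+U_b(U_d\nabla_c\kappa'-U_c\nabla_d\kappa').
\]
On the other hand,
\[
\nabla^a\big(\kappa(h_{ac}h_{bd}-h_{ad}h_{bc})\big)\equiv h_{bd}\nabla_c\kappa-h_{bc}\nabla_d\kappa .
\]
Thus $h_e{}^b\nabla^aF_{abcd}\equiv0$. Next, the second Bianchi identity, $U^ah_{ab}=0$ and $U(\kappa)\equiv0$ imply
\[
U^e(\nabla_eF_{abcd}+\nabla_aF_{becd}+\nabla_bF_{eacd})\equiv0 .
\]
It remains to apply \eqref{maxid}, in which the vector $G'_b{}^cU^b$ is orthogonal to $U$.
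\end{proof}

The following identities are responsible for the triangular structure.

\begin{Lem}\label{algebra}
We have $f^{(0)}_\ba=\Cc f^{(-1)}_\go$ and $f^{(1)}_\ba=\Cc f^{(0)}_\go+\Cc\varrho$.
\end{Lem}
\begin{proof}
Both $f^{(0)}_\ba$ and $f^{(-1)}_\go$ carry the weight $s^2z^2$, and $F_{3Acd}=F_{cd3A}$. Both $f^{(1)}_\ba$ and $f^{(0)}_\go$ carry the weight $s^2z$. The first Bianchi identity and the definition of the trace give
\[
F_{3A4B}-F_{3B4A}=F_{34AB},\qquad F_{3A4B}+F_{3B4A}=F_{CACB}-g^{ac}F_{aAcB}.
\]
Here $F_{34AB}$ and $F_{CACB}$ are good components of $F^{(0)}$, and $g^{ac}F_{aAcB}=\Ric_{AB}-(\rho-p)h_{AB}=\Cc\rho$.
\end{proof}

\begin{Pro}\label{procurv}
For $j\in\{-1,0,1\}$, with the blocks $(f^{(j)}_\go,f^{(j)}_\ba)$ and the convention $f^{(-2)}=0$,
\begin{equation}\label{eqf}
\Pp f^{(j)}+\diag\big(\tfrac{1-j}2,\tfrac12\big)f^{(j)}=\Kk f+\Cc f^{(j-1)}+\Cc\varrho .
\end{equation}
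\end{Pro}
\begin{proof}
We multiply \eqref{bianchi}, for $\sg(cd)=j$, by $|u|s^2z^{1-j}\zz^{-1}$, and we substitute $F^{(j)}=s^{-2}z^{j-1}\zz^{-1}f^{(j)}$. By Lemma \ref{blocks}, $\zz^{-1}\M^3=\M^3\zz^{-1}=\M^3$ and
\[
\widehat\M^A:=z\,\zz^{-1}\M^A\zz^{-1}=\Cc,\qquad \widehat\M^4:=z^2\zz^{-1}\M^4\zz^{-1}=\diag(0,U^3)+\Kk .
\]
There are five kinds of terms.

\emph{1. The principal part.} It is
\[
\M^3D_{|u|e_3}+z\widehat\M^AD_{se_A}+\widehat\M^4\partial_\tau=\Hh\partial_\tau-\M^3\partial_y+\Kk^AD_A,
\]
where $\Kk^A$ is symmetric and
\[
\Hh=\big(1-\tfrac{z^2}2+\ell_3\big)\M^3+z\ell_A\widehat\M^A+\widehat\M^4=\diag(\M^3_{\go\go},U^3)+\Kk .
\]
For $V=0$, both $\Hh$ and $3\Hh-\M^3$ are at least $\frac12\M^3+\widehat\M^4$. This sum of nonnegative matrices is positive definite for every $z\in[0,1]$. Indeed, a vector in its kernel has no good part since $\M^3_{\go\go}>0$, and then no bad part since $\widehat\M^4_{\ba\ba}=U^3$. By compactness, positivity persists for small $V$. As $\M^3\geq0$, we obtain an admissible operator after multiplication by $\Hh^{-1}$.

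\emph{2. The derivatives of the weights.} We have
\[
|u|e_3\big(\log(s^{-2}z^{j-1})\big)=\tfrac{1-j}2+\Kk,\qquad \partial_\tau\log(s^{-2}z^{j-2})=-1-\tfrac j2 .
\]
These terms then contribute $\big(\diag\big(\frac{1-j}2\M^3_{\go\go},-(1+\frac j2)U^3\big)+\Kk\big)f^{(j)}$.

\emph{3. The connection acting on the first pair.} This gives the product of $f^{(j)}$ by
\[
\M^3\,|u|\Gamma_3\,\zz^{-1}+z^2\zz^{-1}\M^A\,s\Gamma_A\,\zz^{-1}.
\]
In the first matrix, the factor $z^{-1}$ only occurs in the bad columns. By \eqref{rule} and the form of $\M^3$, these columns only involve $|u|\Gamma_{3B4}=z^2\eta_B$. By \eqref{sizes}, this matrix is then of type $\Kk$.

The good columns of the second matrix are those of $(z\zz^{-1})\M^A(zs\Gamma_A)$, which is of type $\Kk$. Its bad columns are those of $(z\zz^{-1})\M^As\Gamma_A$. The coefficients $\Gamma_{AB3}$ annihilate the bad forms, and the other $s\Gamma_{Acd}$ are of type $\Cc$. The $\go\ba$ block is therefore $z\Cc$. The $\ba\ba$ block is $U^3+\Cc\chi$, by Lemma \ref{blocks}. The total contribution is $(\diag(0,U^3)+\Kk)f^{(j)}$.

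\emph{4. The connection acting on the second pair.} By \eqref{rule}, a coefficient $\Gamma_{ac'd'}$ with $\sg(c'd')=\sigma$ couples our equation to $f^{(j-\sigma)}$, through
\[
\M^3\,z^{-\sigma}|u|\Gamma_{3c'd'}+\widehat\M^A\,z^{1-\sigma}s\Gamma_{Ac'd'} .
\]
By \eqref{sizes}, this is of type $\Kk$ for $\sigma\leq0$, and of type $\Cc$ for $\sigma=1$.

\emph{5. The source.} Since $|u|\nabla\Phi=z\Pi$, it equals $z^{2-j}\zz^{-1}\varrho\,\Cc\,\Pi$. This is of the form $\Cc\varrho$, as $j\leq1$.

Multiplying by $\Hh^{-1}$, we arrive at
\[
\Pp f^{(j)}+\diag\big(\tfrac{1-j}2,-\tfrac j2\big)f^{(j)}=\Kk f+\Cc f^{(j-1)}+\Cc\varrho .
\]
This is \eqref{eqf} if $j=-1$. If $j\geq0$, we add $\frac{1+j}2(0,f^{(j)}_\ba)$ to both sides, and we apply Lemma \ref{algebra} on the right hand side.
\end{proof}

\subsection{The structure equations}

\begin{Lem}\label{lemstruct}
We have
\begin{align}
\partial_\tau\chi_{AB}+\chi_{AB}&=-\chi_{AC}\chi_{CB}+s^2R_{4AB4},\label{s1}\\
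\partial_\tau\eta_B&=-\eta_C\chi_{CB}+s^2R_{43B4},\label{s2}\\
\partial_\tau\zeta_{Acd}&=-\chi_{AB}\zeta_{Bcd}+s^2R_{4Acd},\label{s3}\\
\partial_\tau m_A&=-\chi_{AB}(\mathring e_B+m_B),\label{s4}\\
\partial_\tau\chib_{AB}+\tfrac12\chib_{AB}&=-\chi_{AC}\big(\chib_{CB}-\tfrac z2\delta_{CB}\big)+zs^2R_{4AB3},\label{s5}\\
\partial_\tau\omega_{cd}&=-z\eta_B\,(zs\Gamma_{Bcd})+z^2s^2R_{43cd},\label{s6}\\
\partial_\tau m_3&=-z^2\eta_B(\mathring e_B+m_B),\label{s7}\\
\partial_\tau\ell_A+\ell_A&=-\chi_{AB}\ell_B+\zeta_{A34},\label{s8}\\
\partial_\tau\ell_3+\ell_3&=-z^2\eta_B\ell_B+\omega_{34}.\label{s9}
\end{align}
All the curvature terms in these equations are of the form $\Cc f+\Cc\varrho$.
\end{Lem}
\begin{proof}
The frame is parallel along $L=\partial_s$, so that
\[
[\partial_s,e_a]=-\nabla_{e_a}L=-\Gamma_{aB4}\,e_B+\Gamma_{a34}\,\partial_s .
\]
The angular part of this relation gives \eqref{s4} and \eqref{s7}. Applying it to the function $s$ gives \eqref{s8} and \eqref{s9}, since $\ell_A=e_A(s)$ and $\ell_3=z^2(e_3(s)+\frac12)$. The definition of the curvature then yields
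\[
\partial_s\Gamma_{acd}+\Gamma_{aB4}\Gamma_{Bcd}=R_{4acd}.
\]
Here we used that the subtracted term $\langle\mathring e_c,D_{e_a}\mathring e_d\rangle$ solves the homogeneous equation. Inserting the definitions of Subsection \ref{unknowns}, we obtain the other five equations. The last assertion follows from \eqref{curvsizes}.
\end{proof}

\section{Bootstrap assumptions and strategy of the proof}\label{secboot}

The small parameter is provided by the radius $r_0$.

\begin{Lem}\label{initial}
On $\Sigma_0$, $V$ is determined by the data. For $r_0$ large, $\|V\|(0)\leq\epsilon_0:=Cr_0^{\beta-\delta}$.
\end{Lem}
\begin{proof}
Let $\Psi$ be the last quantity in \eqref{hyp} and
\[
J=\big(g_0-dx^2,\ r\partial g_0,\ r^2\partial^2g_0,\ rk,\ r^2\partial k,\ \Psi,\ r\partial\Psi\big)=O_3(r^{-\delta}).
\]
We claim that $V$ is a smooth function of $(\theta,J)$. For $\varrho$, this follows from the Hamiltonian constraint
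\[
\Scal(g_0)+(\tr k)^2-|k|^2=2\rho\,\big(1+(1+\pi)(g_0)_{ij}U^iU^j\big).
\]
For $m$, $\ell$ and $\phi$, it follows from \eqref{frame0}. The derivatives of the frame along $\Sigma$ are computed from $g_0$, $\partial g_0$ and $k$, and its derivative along $L$ vanishes. This determines $\Gamma$. The curvature is given by the Gauss and Codazzi equations and by \eqref{EE1}. The normal derivative of $\Phi$ is given by \eqref{euler}. All these formulas are invariant under scaling, which proves the claim.

For $J=0$, the formulas return Minkowski space with the test fluid $\bar\Phi$, that is $V=0$. Hence $|Z^IV|\lesssim e^{-\delta y}$ for $|I|\leq3$, and we integrate in $y$.
\end{proof}

Our bootstrap assumption, for an adapted solution on $\D_{T,Y}$, is
\begin{equation}\label{boot}
\forall\,\tau\in[0,T],\qquad \|V\|(\tau)\leq\epsilon .
\end{equation}
For $\epsilon$ small, it has the following immediate consequences.
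\begin{itemize}
\item The equations \eqref{eqrho}--\eqref{eqpi}, \eqref{eqf} and \eqref{s1}--\eqref{s9} form a closed quasilinear symmetric hyperbolic system
\begin{equation}\label{closed}
\partial_\tau V=\Cc\,\partial_yV+\Cc^AD_AV+\Cc V,
\end{equation}
for which no energy enters $\D_{T,Y}$ through the lateral boundaries. By \eqref{sob}, $|\partial_\tau V|\lesssim\epsilon$, so Proposition \ref{energy} applies.
\item By \eqref{frame}, $d\tau$ and $d(y+3\tau)$ are timelike and $dy$ is null. Along a past directed causal curve, $\tau$ and $y+3\tau$ decrease while $y$ does not decrease. The points with $y_0<y<Y-3\tau$ are then in the domain of dependence of the interior of $\Sigma_0$, and likewise for any earlier slice $\Sigma_\tau$.
\end{itemize}

The next two sections are devoted to the following estimate.

\begin{Pro}\label{apriori}
There exists $\epsilon>0$, independent of $r_0$, $T$ and $Y$, such that \eqref{boot} implies
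\[
\|\varrho\|+\|f\|+\|\chi\|+\|\partial_\tau m\|\lesssim\epsilon_0\,e^{-\nu\tau},\qquad \|V\|\lesssim\epsilon_0 .
\]
\end{Pro}

Let us deduce the existence part of Theorem \ref{theorem} from it. We fix this $\epsilon$, and we take $r_0$ so large that Lemma \ref{initial} and Proposition \ref{apriori} give $\|V\|\leq\epsilon/2$. Adapted solutions satisfying \eqref{boot} are unique. Indeed, $V$ is unique by the $L^2$ estimate for the difference of two solutions of \eqref{closed}, and $V$ determines $(g,\rho,\Phi)$.

Fix $Y$, and let $T^*$ be the supremum of the times $T\leq T_Y$ for which such a solution exists on $\D_{T,Y}$. We set $T^*=0$ if there is none. If $T^*>0$, then $V$ is bounded in $C^1$. The usual higher order energy estimates for \eqref{closed} (see Chapter 16 of \cite{Taylor}), whose boundary terms have the signs found in Proposition \ref{energy}, then bound all its derivatives. The solution thus extends smoothly to $\D_{T^*,Y}$, with $\|V\|\leq\epsilon/2$. Moreover $\rho>0$ there, by \eqref{cont}.

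Suppose that $T^*<T_Y$. We apply Proposition \ref{local} to the data on $\Sigma_{T^*}$. In the resulting spacetime, we prolong the generators as affinely parametrized geodesics, and the frame by parallel transport. This defines coordinates $(\tau,y,\theta)$ for slightly larger $\tau$, in which $L=-\nabla u$ still holds. By the second point above, the new region lies in the closure of the domain of dependence of $\Sigma_{T^*}$, so the EE system holds there.

As in Lemma \ref{initial}, $V$ is determined on $\Sigma_{T^*}$ by the induced data and the frame. It is therefore continuous across this slice. Since it solves \eqref{closed} on both sides, it is smooth. By continuity, \eqref{boot} holds beyond $T^*$, which is a contradiction.

Hence $T^*=T_Y$. Letting $Y\to+\infty$, we obtain a solution on $\D$ which satisfies the bounds of Proposition \ref{apriori}. By the second point above, $\{u<-r_0\}$ is a globally hyperbolic future development of $\{r>r_0\}$.

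\section{Improvement of the energy bounds on the density and the curvature}\label{seccurv}

Equation \eqref{eqrho} is homogeneous in $\varrho$. Proposition \ref{energy} gives
\[
\frac d{d\tau}\E[\varrho]\leq-\big(\beta-C(z+\epsilon)\big)\E[\varrho].
\]
If $C\epsilon\leq\beta-\nu$, we deduce that
\begin{equation}\label{decayrho}
\|\varrho\|\lesssim\epsilon_0\,e^{-\nu\tau}.
\end{equation}

Let $\E_j=\E[f^{(j)}]$ and $\E_{-2}=0$. Since $\beta<\frac12$, the rate $b$ associated with \eqref{eqf} is at least $\beta$ for each $j$. Consequently,
\[
\frac d{d\tau}\E_j\leq-\beta\E_j+C(z+\epsilon)(\E_{-1}+\E_0+\E_1)+C\E_{j-1}+C\|\varrho\| .
\]
The terms $C\E_{j-1}$ are not small, but they are triangular. For $0<\vartheta<1$, the norm $\E=\E_{-1}+\vartheta\E_0+\vartheta^2\E_1$ satisfies
\[
\frac d{d\tau}\E\leq-\big(\beta-C\vartheta-C\vartheta^{-2}(z+\epsilon)\big)\E+C\|\varrho\| .
\]
We first fix $\vartheta$ such that $C\vartheta\leq\frac14(\beta-\nu)$. We then take $\epsilon$ such that $C\vartheta^{-2}\epsilon\leq\frac14(\beta-\nu)$. Gr\"onwall's inequality and \eqref{decayrho} yield
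\begin{equation}\label{decayf}
\|f\|(\tau)\lesssim\epsilon_0\,e^{-\frac{\beta+\nu}2\tau}+\epsilon_0\int_0^\tau e^{-\frac{\beta+\nu}2(\tau-\tau')}e^{-\nu\tau'}d\tau'\lesssim\epsilon_0\,e^{-\nu\tau}.
\end{equation}

\section{The bounds on the remaining unknowns}\label{secrest}

\subsection{The connection and the frame}

We integrate the equations of Lemma \ref{lemstruct} in the order in which they are written. The interval $[y_0,Y-3\tau]$ shrinks as $\tau$ increases, so Duhamel's formula can be estimated in our norms. By \eqref{decayrho} and \eqref{decayf}, every curvature term has norm $O(\epsilon_0e^{-\nu\tau})$. Products are estimated using \eqref{sob}, Lemma \ref{moser} and \eqref{boot}.
\begin{itemize}
\item The quadratic term in \eqref{s1} has norm at most $C\epsilon\|\chi\|$. For $\epsilon$ small, we get $\|\chi\|\lesssim\epsilon_0e^{-\nu\tau}$.
\item The right hand sides of \eqref{s2}--\eqref{s5} then have norm $O(\epsilon_0e^{-\nu\tau})$. Hence $\|\eta\|+\|\zeta\|+\|m_A\|+\|\chib\|\lesssim\epsilon_0$.
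\item Since $z\|\eta\|\lesssim\epsilon_0e^{-\nu\tau}$, the same bound holds for the right hand sides of \eqref{s6} and \eqref{s7}. Hence $\|\omega\|+\|m_3\|\lesssim\epsilon_0$.
\item The right hand sides of the damped equations \eqref{s8} and \eqref{s9} have norm $O(\epsilon_0)$. Hence $\|\ell\|\lesssim\epsilon_0$.
\end{itemize}
We have proved that $\|\Theta\|\lesssim\epsilon_0$ and $\|\chi\|+\|\partial_\tau m\|\lesssim\epsilon_0e^{-\nu\tau}$.

\subsection{The fluid variables}

Proposition \ref{energy}, applied to \eqref{eqphi}, now gives
\[
\frac d{d\tau}\E[\phi]\leq-\big(\beta-C(z+\epsilon)\big)\E[\phi]+C\epsilon_0,
\]
so that $\|\phi\|\lesssim\epsilon_0$. The last four terms of \eqref{eqpi} then have norm $O(\epsilon_0)$, and the same argument gives $\|\varpi\|\lesssim\epsilon_0$. This completes the proof of Proposition \ref{apriori}.

\section{Asymptotic properties of the solution}\label{secasy}

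Let $\Lambda=e^{-\nu\tau-\beta y}=s^{-\nu}|u|^{\nu-\beta}$. By Proposition \ref{apriori}, \eqref{sob} and \eqref{eqf}, we have on $\D$
\begin{equation}\label{pointwise}
|V|\lesssim\epsilon_0|u|^{-\beta},\qquad |\varrho|+|\chi|+|\partial_\tau m|+|f|+|\partial_\tau f|+|\partial_yf|+|D_Af|\lesssim\epsilon_0\Lambda .
\end{equation}

\subsection{The cones and null infinity}

The vectors $s^{-1}(\mathring e_A+m_A)$ are tangent to the spheres and differ from $e_A$ by multiples of $L$. They form an orthonormal basis for $g_{u,s}$, which gives the first point of Theorem \ref{theorem}.

The vectors $(se_1,se_2,e_3,s^2e_4)$ form a null frame for $\Omega^2g$. In the coordinates $(u,\Omega,\theta)$,
\[
se_A=\mathring e_A+m_A-\ell_A\Omega\partial_\Omega,\qquad e_3=\partial_u+\frac{m_3}{|u|}-\frac{\ell_3-z^2/2}{|u|}\,\Omega\partial_\Omega,\qquad s^2e_4=-\partial_\Omega .
\]
By \eqref{pointwise}, $\ell$ is bounded, and $m$ converges uniformly to a small limit as $\tau\to+\infty$. These four vectors therefore extend continuously to a frame on $\mathcal I^+$, and so does the metric. The first three limits are tangent to $\mathcal I^+$, which is then null.

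\subsection{The radiation field}

By \eqref{curvsizes} and \eqref{pointwise},
\begin{equation}\label{curvpt}
|R_I|+|F_I|\lesssim s^{-2}z^{-2}\Lambda\quad\text{if }\sg(I)=-1,\qquad |R_I|+|F_I|\lesssim s^{-2}z^{-1}\Lambda\quad\text{if }\sg(I)\geq0 .
\end{equation}
As $s^2z^2=s|u|$, this is the stated bound for all the components other than $R_{3A3B}$.

Let $\underline\alpha=(F_{3A3B})$. The bad row of \eqref{bianchi}, for $cd=3B$, contains no $e_3$ derivative. It reads
\[
U^3\partial_s\underline\alpha+\M^4_{\ba\go}\,\partial_sF^{(-1)}_\go+\M^A_{\ba\go}\,(\nabla_AF)^{(-1)}_\go=\rho\,\Cc\nabla\Phi .
\]
The right hand side, $\partial_sF^{(-1)}_\go$ and $D_{e_A}F^{(-1)}_\go$ are $O(s^{-3}z^{-2}\Lambda)$. For the connection terms, we use \eqref{rule}, \eqref{sizes} and \eqref{curvpt}.
\begin{itemize}
\item The coefficients $\Gamma_{AB3}=O(s^{-1}z^{-1})$ only multiply components of nonnegative signature. These terms are $O(s^{-3}z^{-2}\Lambda)$.
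\item The other coefficients are $O(s^{-1})$. They give terms of the same size, unless they multiply $\underline\alpha$.
\item The terms containing $\underline\alpha$ come from the action on the first pair. By Lemma \ref{blocks}, their sum is $s^{-1}(U^3+\Cc\chi)\underline\alpha$.
\end{itemize}
Multiplying by $s^2|u|/U^3$, we obtain
\[
\big|\partial_\tau(s|u|\underline\alpha)\big|\lesssim\Lambda\,\big|s|u|\underline\alpha\big|+\Lambda .
\]
Since $\int_0^{+\infty}\Lambda\,d\tau\lesssim|u|^{-\beta}$, the quantity $s|u|\underline\alpha$ is $O(|u|^{-\beta})$ and converges uniformly as $\tau\to+\infty$. Finally $R_{3A3B}-F_{3A3B}=O(s^{-2}\Lambda)$, which proves the third point.

\subsection{End of the proof of Theorem \ref{theorem}}

The bound on $\Phi-\bar\Phi$ is contained in \eqref{pointwise}. By \eqref{frame}, $|u|U(\tau)$ and $-|u|U(y)=U^3$ lie between two positive constants. Along a flow line, $y$ then decreases at a rate comparable to $1$ with respect to $\tau$, so the line reaches $y=y_0$ at a finite $\tau$. Along it, \eqref{flow} and \eqref{cont} give
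\[
\Big|\frac{d\log s}{d\tau}\Big|\lesssim z^2+e^{-\beta y},\qquad \Big|\frac{d\log\rho}{d\tau}\Big|\lesssim z .
\]
The integrals of both right hand sides are uniformly bounded. This concludes the proof.

\section{The behavior of the fluid at spatial infinity}\label{seclast}

\subsection{Profiles for the linear law}

\begin{Lem}\label{ode}
Assume (d), and let $a,q>0$. There is a regular profile with data $w=\log(ar^{-q})$ and $U=\partial_t$ at $t=0$ if and only if $q<1+\frac1K$.
\end{Lem}
\begin{proof}
By uniqueness for \eqref{euler}, such a profile is spherically symmetric. With $\xi=t/r$, write
\[
w=-q\log r+W(\xi),\qquad U=\cosh\varphi(\xi)\,\partial_t+\sinh\varphi(\xi)\,\partial_r,\qquad v=\tanh\varphi .
\]
Let $c=\frac{Kq}{1+K}$, so that the condition on $q$ is $c<1$. The equations \eqref{euler} become
\begin{align*}
(1-\xi v)W'+(1+K)(v-\xi)\varphi'&=\big(q-2(1+K)\big)v,\\
\tfrac{K}{1+K}(v-\xi)W'+(1-\xi v)\varphi'&=c,
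\end{align*}
with $W(0)=\log a$ and $\varphi(0)=0$. For $|v|<1$ and $0\leq\xi\leq1$, we have $|\xi-v|\leq1-\xi v$, so the determinant of this system is positive. Thus $W$ is obtained by integration once we have solved
\begin{equation}\label{eqode}
\varphi'=\frac{c(1-v^2)-2Kv(\xi-v)}{(1-\xi v)^2-K(\xi-v)^2}.
\end{equation}
The profile is regular if and only if $\varphi$ exists and is bounded on $[0,1)$. Note that $v'=c$ where $v=\xi$, and that $v'>0$ where $v=0$.

If $c\geq1$, then $v\geq\xi$ as long as the solution exists, and the profile cannot be regular.

If $c<1$, then $0\leq v\leq\xi$, so $\varphi$ exists on $[0,1)$. Set $\xi=\tanh\alpha$ and $X=\tanh(\alpha-\varphi)=\frac{\xi-v}{1-\xi v}$. Dropping the nonpositive term in the numerator of \eqref{eqode}, we get
\[
\frac{d\varphi}{d\alpha}\leq\frac{c(1-X^2)}{1-KX^2}\leq c .
\]
Hence $\alpha-\varphi\geq(1-c)\alpha$. Inserting this in the first inequality gives
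\[
\frac{d\varphi}{d\alpha}\leq\frac{c}{(1-K)\cosh^2((1-c)\alpha)},
\]
which is integrable on $\R_+$. Thus $\varphi$ is bounded.
\end{proof}

\subsection{Proof of Proposition \ref{counter}}

\emph{The data.} Let $0<\varepsilon<1$. We take a smooth function $0\leq v(r)\leq3\varepsilon$, vanishing near $r=0$, such that
\[
v(r)=\varepsilon\big(2-\sin(\Upsilon\log r)\big)\qquad\text{for }r\geq1,
\]
where $\Upsilon$ is a large constant. Let $\mathsf e=\varepsilon'e^{-r^2}$, with $0<\varepsilon'\ll\varepsilon^2$, and
\begin{equation}\label{sphdata}
g_0=\frac{dr^2}{1-2\mathsf m(r)/r}+r^2d\theta^2,\qquad \mathsf m(r)=\frac12\int_0^r\mathsf e(r')\,r'^2\,dr' .
\end{equation}
We set
\[
U=\sqrt{1+v^2}\,n+vN,\qquad \rho=\frac{\mathsf e}{1+v^2},\qquad k=\mathsf k(r)\,N\otimes N .
\]
Then $\Scal(g_0)=2\mathsf e$ and $(\tr k)^2=|k|^2$, so the Hamiltonian constraint holds. Moreover,
\[
\dv k-d\tr k=\frac2r\sqrt{1-\frac{2\mathsf m}r}\;\mathsf k\,N .
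\]
The momentum constraint therefore determines $\mathsf k$ algebraically. This function vanishes near the origin and decays rapidly. The first point of the proposition follows.

\emph{Comoving coordinates.} The maximal development is spherically symmetric. Each of its points lies on a unique flow line, which is a geodesic. We label this line by its initial position $(r,\theta)$, and we denote by $t'$ the proper time elapsed since $\Sigma$. Let
\[
\mathsf t=t'+\mathsf t_0(r),\qquad \mathsf t_0(r)=-\int_0^r\frac{v(r')\,dr'}{\sqrt{1-2\mathsf m(r')/r'}}\leq-\varepsilon(r-1).
\]
The $1$-forms $d\mathsf t$ and $-g(U,\cdot)$ agree on $\Sigma$ and are invariant under the flow, so they are equal. Thus $\mathsf t$ increases along future directed causal curves and, for $r>0$,
\[
g=-d\mathsf t^2+X^2dr^2+\mathcal R^2d\theta^2,\qquad X>0 .
\]
The Misner-Sharp mass is constant along the flow lines. It equals $\mathsf m(r)$, since $k$ has no angular part. With a dot denoting $\partial_{\mathsf t}$, the Lema\^itre-Tolman equations \cite{Tolman} read
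\begin{equation}\label{LTB}
\ddot{\mathcal R}=-\frac{\mathsf m}{\mathcal R^2},\qquad \ddot X=\Big(\frac{2\mathsf m}{\mathcal R^3}-\frac\rho2\Big)X .
\end{equation}

\emph{A light ray only meets a compact set of flow lines.} Using $\nabla_UU=0$ to eliminate the normal derivative of $U$, we find on $\Sigma$
\[
r\dv U=\frac{rv'}{1+v^2}+2v+o(1),\qquad r\to+\infty .
\]
At $r_j=e^{2\pi j/\Upsilon}$, we have $v=2\varepsilon$ and $rv'=-\varepsilon\Upsilon$. We fix $\Upsilon$ such that $\dv U\leq-\frac6{\varepsilon r_j}$ at these radii, for all large $j$. The flow is irrotational, so the Raychaudhuri equation gives $U(\dv U)\leq-\frac13(\dv U)^2$. Hence $t'\leq\frac12\varepsilon r_j$ on the flow lines with label $r_j$, and
\[
\mathsf t\leq\varepsilon-\tfrac12\varepsilon r_j\qquad\text{on }\{r=r_j\}.
\]
Consider an outgoing radial light ray issued from $r=r_*\geq1$. Along it, $\mathsf t\geq\mathsf t_0(r_*)$. It therefore stays in $r_*\leq r<r_j$ for some $j$.

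\emph{The area radius is bounded.} By \eqref{LTB}, $\dot{\mathcal R}^2-2\mathsf m/\mathcal R$ is constant along the flow lines. Initially, $\dot{\mathcal R}=v\sqrt{1-2\mathsf m/r}$. If $\varepsilon'$ is small enough, we deduce that $\frac\varepsilon2\leq\dot{\mathcal R}\leq3\varepsilon$ for $r\geq1$ and $t'\geq0$.

For $r\in[r_*,r_j]$, we then have $\ddot X\leq C(1+t')^{-3}X$, and Gr\"onwall's inequality gives $X\leq C(1+t')$. Along the ray,
\[
\frac{dr}{d\mathsf t}=\frac1X\geq\frac{1}{C(1+|\mathsf t|)} .
\]
Since $r$ is bounded, so is $\mathsf t$. It follows that $t'$ and $\mathcal R\leq r_j+3\varepsilon t'$ are bounded along the ray, which ends the proof.

\end{document}
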